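\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lscr}{\mathscr{L}}
\newcommand{\LR}{\mathscr{L}^{\mathbf{R}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
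\DeclareMathOperator{\spn}{span}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{.5em}{}[.]

\title{A short proof of the tight-binding limit at dissociation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short proof of a theorem of Cazalis: when the wells of a two-dimensional periodic Schr\"odinger operator $-\Delta+V_L$ are pulled apart, its lowest Bloch bands agree with those of the tight-binding model up to an explicit, exponentially small error. We keep the assumptions and the error term of the original statement. In particular, the wells may be singular and may depend on the lattice spacing $L$. The proof applies the min-max principle directly to non-orthogonal sums of atomic orbitals, and a single overlap inequality controls all the tunneling terms. It needs no orthonormalization, no resolvent estimate and no pointwise bound.
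\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the lowest spectral bands of a periodic Schr\"odinger operator $H_L=-\Delta+V_L$ on $L^2(\R^2)$, whose potential has one well at each point of
\[
\lscr_L^\bR\coloneqq L(\lscr+\bR)\,.
\]
Here $\lscr$ is a Bravais lattice and $\bR$ lists the $N$ sites of a unit cell. In the \emph{dissociation regime} $L\to\infty$, the wells communicate only through tunneling. One then expects the first $N$ bands to be described by an $N\times N$ matrix, the \emph{tight-binding model}, which goes back to Bloch~\cite{bloch}. For the honeycomb lattice, this matrix is Wallace's model of graphene~\cite{wallace}.

The approximation has been justified for many classes of potentials, in semiclassical, strong binding and dissociation limits~\cite{simon,outassourt,carlsson,daumer,flw,sw}. In a mean-field theory, however, $V_L$ solves a nonlinear equation. It has Coulomb singularities, and one only knows that each of its wells has a limit as $L\to\infty$. The main theorem of Cazalis~\cite{cazalis} establishes the tight-binding approximation in this generality. It is the basis of his study of Dirac cones in the reduced Hartree-Fock model of graphene.

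The proof in~\cite[Section 3]{cazalis} is long. It begins with elliptic regularity, perturbation theory and pointwise bounds for the atomic orbitals. The orbitals are then orthonormalized, which requires decay estimates for the inverse square root of an infinite Gram matrix. Finally, the Feshbach-Schur method is applied, and its remainder is estimated with Fourier multipliers and Poisson summation. We prove the same theorem without any of these steps, thanks to three observations.
\begin{enumerate}[label=(\arabic*)]
\item \emph{The orbitals need not be orthonormalized.} We study the sign of the quadratic form of $H_L+\mu_L-t$, where $-\mu_L$ is the energy of one well and $t$ is exponentially small. The Gram matrix enters this form multiplied by $t$, so its off-diagonal part is negligible.
\item \emph{The trial space needs no orthogonal complement.} Any subspace of codimension $N$ on which the form is coercive will do, and we build one from the limiting well. Hence there is no projection to estimate, and we never have to show that the orbitals or their energies converge.
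\item \emph{The singularities can be put into the measure.} Each tunneling term is bounded by the integral of a product of two orbitals, against $(1+\abs{V_L})\,\mathrm{d}\bx$, over the exterior of an ellipse. One Agmon estimate bounds all these integrals at once.
\end{enumerate}
We only use, without proof, Sobolev's inequality, the min-max principle and the textbook spectral facts needed to state the theorem. They are recalled below. No result of~\cite{cazalis} is used. The applications to graphene given there are not revisited.

\subsection*{Organization of the paper}
Section~\ref{sec:statement} contains the assumptions, the statement of Theorem~\ref{thm:main} and a comparison with earlier work. Section~\ref{sec:proof} contains the proof.

\section{Statement of the main result}\label{sec:statement}

This section sets up the framework of~\cite[Section 2]{cazalis}. We describe the lattice, then the class of potentials, and we end with the theorem.

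\subsection{Lattices}
Let $\lscr=\Z\bu_1+\Z\bu_2\subset\R^2$ be a Bravais lattice with Wigner-Seitz cell $\Gamma$ and first Brillouin zone $\Gamma^*$. Let $\bR\subset\Gamma$ consist of $N$ points, distinct modulo $\lscr$. The points of $\LR\coloneqq\lscr+\bR$ are called \emph{vertices}, and $d_0<d_1$ are the two smallest positive distances between vertices. For $L\geq1$, we write $\lscr_L=L\lscr$, $\lscr_L^\bR=L\LR$, $\Gamma_L=L\Gamma$ and $\Gamma_L^*=L^{-1}\Gamma^*$. For $\bk\in\Gamma_L^*$, we set
\[
H^1_\bk\coloneqq\left\{\psi\in H^1_{\mathrm{loc}}(\R^2,\C)\;\middle|\;\psi(\cdot+L\bu)=e^{iL\bk\cdot\bu}\psi\ \text{ for all }\bu\in\lscr\right\}.
\]
Let $G$ be the group of isometries of $\R^2$ which preserve $\LR$. For $S\in G$, we put $S_L\bx\coloneqq LS(\bx/L)$.

\subsection{A class of periodic operators}

\subsubsection{Periodic operator}
We fix an exponent $p\in(1,\infty)$ and a family $\{V_L\}_{L\geq1}$ of real potentials.

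\begin{hyp}[Singularities]\label{hyp:sing}
The potential $V_L$ is $\lscr_L$-periodic and belongs to $L^p_{\mathrm{loc}}(\R^2)$. For each $\rho>0$, the essential supremum of $\abs{V_L}$ on $\{\bx\mid\operatorname{dist}(\bx,\lscr_L^\bR)\geq\rho L\}$ tends to $0$ as $L\to\infty$.
\end{hyp}

\begin{hyp}[Single orbit]\label{hyp:orbit}
The action of $G$ on $\LR$ is transitive.
\end{hyp}

\begin{hyp}[Symmetries]\label{hyp:sym}
We have $V_L\circ S_L=V_L$ for all $S\in G$ and $L\geq1$.
\end{hyp}

The Bloch fiber $H_L(\bk)$ of $H_L=-\Delta+V_L$ is the self-adjoint operator associated with the closed form $\int_{\Gamma_L}(\abs{\nabla\psi}^2+V_L\abs{\psi}^2)$ on $H^1_\bk$. It is bounded below and has compact resolvent. Its eigenvalues, repeated according to multiplicity, are the \emph{band functions} $\mu_{1,L}(\bk)\leq\mu_{2,L}(\bk)\leq\cdots$.

\subsubsection{Reference operator}
We equip $L^p+L^\infty=L^p(\R^2)+L^\infty(\R^2)$ with the norm $\inf\{\norm{U_1}_{L^p}+\norm{U_2}_{L^\infty}\mid U=U_1+U_2\}$. The inequalities of H\"older and Sobolev give
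\begin{equation}\label{eq:sobolev}
\int_{\R^2}\abs{U}\abs{f}^2\leq C\norm{U}_{L^p+L^\infty}\norm{f}_{H^1(\R^2)}^2\,.
\end{equation}
We also recall the following facts, see~\cite[Sections XIII.4 and XIII.12]{rs} and~\cite{goelden}. If $U\in L^p+L^\infty$ is real and tends to $0$ at infinity, then $-\Delta+U$, defined by its form on $H^1(\R^2)$, is bounded below and has essential spectrum $[0,\infty)$. If the bottom of its spectrum is negative, then it is a simple isolated eigenvalue with a positive eigenfunction.

\begin{hyp}[Reference potential]\label{hyp:ref}
The real potential $V\in L^p+L^\infty$ is $O(\abs{\bx}^{-\alpha})$ at infinity for some $\alpha>1$, and $H=-\Delta+V$ has a negative eigenvalue.
\end{hyp}

We write $-\mu$ for the lowest eigenvalue of $H$, $v$ for its positive normalized eigenfunction, and $g>0$ for the distance from $-\mu$ to the rest of the spectrum.

\subsubsection{Effective mono-atomic operators}
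Fix $\delta\in(0,1/2)$ and a radial function $\chi\in C_c^\infty(\R^2,[0,1])$ with
\[
\chi=1\ \text{ on }B\bigl(0,\tfrac{1+\delta}{2}d_0\bigr)\quad\text{and}\quad\supp\chi\subset B\bigl(0,(\tfrac12+\delta)d_0\bigr)\,.
\]
To each vertex $\br$ we attach
\[
\chi_{L,\br}(\bx)\coloneqq\chi(\bx/L-\br)\,,\qquad V_{L,\br}\coloneqq\chi_{L,\br}V_L\,,\qquad H_{L,\br}\coloneqq-\Delta+V_{L,\br}\,.
\]

\begin{hyp}[Convergence of the wells]\label{hyp:conv}
For every vertex $\br$, we have $\norm{V_{L,\br}-V(\cdot-L\br)}_{L^p+L^\infty}\to0$ as $L\to\infty$.
\end{hyp}

This convergence is uniform in $\br$, by periodicity. Since $\chi$ is radial, Assumption~\ref{hyp:sym} gives $V_{L,S\br}\circ S_L=V_{L,\br}$. By Assumption~\ref{hyp:orbit}, the bottom $-\mu_L$ of the spectrum of $H_{L,\br}$ is therefore independent of $\br$. Taking $v(\cdot-L\br)$ as a trial function and using~\eqref{eq:sobolev}, we get
\begin{equation}\label{eq:muL}
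\mu_L\geq\mu-o(1)\,.
\end{equation}
So, for large $L$, there is a unique positive normalized function $v_{L,\br}\in H^1(\R^2)$, the \emph{atomic orbital}, such that
\begin{equation}\label{eq:orbital}
(-\Delta+V_{L,\br}+\mu_L)v_{L,\br}=0\,.
\end{equation}
By uniqueness, $v_{L,S\br}\circ S_L=v_{L,\br}$ for all $S\in G$. In particular, $v_{L,\br+\bu}=v_{L,\br}(\cdot-L\bu)$ for $\bu\in\lscr$.

\subsubsection{Convergence to the tight-binding model}
The pairs $\{\br,\bs\}$ of vertices with $\abs{\br-\bs}=d_0$ fall into finitely many orbits $\mathcal O_1,\dots,\mathcal O_m$ under $G$. The \emph{interaction coefficient} of $\mathcal O_\ell$ is
\begin{equation}\label{eq:theta}
\boxed{\theta_{L,\ell}\coloneqq\int_{\R^2}v_{L,\br}V_{L,\br}(1-\chi_{L,\bs})v_{L,\bs}\,,\qquad\{\br,\bs\}\in\mathcal O_\ell\,.}
\end{equation}
This is well defined. Indeed, the integral is $G$-invariant, and it is symmetric in $\br$ and $\bs$ because, by~\eqref{eq:orbital}, it equals
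\[
-\int_{\R^2}\bigl(\nabla v_{L,\br}\cdot\nabla v_{L,\bs}+(\mu_L+\chi_{L,\br}\chi_{L,\bs}V_L)v_{L,\br}v_{L,\bs}\bigr)\,.
\]
The \emph{tight-binding matrix} is the Hermitian matrix, indexed by $\br,\br'\in\bR$, given by
\begin{equation}\label{eq:M}
M_L(\bk)\coloneqq\sum_{\ell=1}^m\theta_{L,\ell}B_\ell(L\bk)\quad\text{where}\quad B_\ell(\bk)_{\br,\br'}\coloneqq\sum_{\substack{\bu\in\lscr\\ \{\br,\br'+\bu\}\in\mathcal O_\ell}}e^{i\bk\cdot\bu}\,.
\end{equation}
We denote its $j$th lowest eigenvalue by $\lambda_j(M_L(\bk))$.

\begin{theo}[Convergence to the tight-binding model, Cazalis~\cite{cazalis}]\label{thm:main}
Let Assumptions~\ref{hyp:sing}--\ref{hyp:conv} hold and let $\epsilon\in(0,\delta)$. There are constants $C$ and $L_0$ such that, for all $L\geq L_0$, $\bk\in\Gamma_L^*$ and $j\in\{1,\dots,N\}$,
\[
\boxed{\bigl|\mu_{j,L}(\bk)+\mu_L-\lambda_j(M_L(\bk))\bigr|\leq C\left(e^{-(1+\delta-\epsilon)\sqrt{\mu}d_0L}+e^{-(1-\epsilon)\sqrt{\mu}d_1L}\right).}
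\]
Moreover, $\abs{\theta_{L,\ell}}\leq Ce^{-(1-\epsilon)\sqrt{\mu}d_0L}$ for all $\ell$, and $\mu_{N+1,L}(\bk)\geq-\mu_L+1/C$.
\end{theo}

For the honeycomb lattice, $N=2$, $m=1$ and, in a suitable basis of $\lscr$, the eigenvalues of $M_L(\bk)$ are Wallace's bands $\pm\abs{\theta_{L,1}}\,\abs{1+e^{iL\bk\cdot\bu_1}+e^{iL\bk\cdot\bu_2}}$. As in~\cite{cazalis}, no lower bound on $\abs{\theta_{L,\ell}}$ is asserted.

To our knowledge, the proof in~\cite{cazalis} is the only earlier one under these assumptions. Related results follow two schemes. Helffer and Sj\"ostrand~\cite{hs} project one-well states onto a spectral subspace and orthonormalize them; see~\cite{outassourt,carlsson,daumer} for infinitely many wells. Fefferman, Lee-Thorp and Weinstein~\cite{flw} project onto the span of the orbitals and invert the operator on its orthogonal complement. Shapiro and Weinstein~\cite{sw}, who treat compactly supported wells in a magnetic field, shortened this second scheme by using energy estimates only. They retain the Gram operator and the Schur complement.

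The individual tools of our proof are classical. Its trial functions are Bloch's sums of atomic orbitals, also used in~\cite{flw,cazalis}. The formula for their residual and the extraction of $\theta_{L,\ell}$ from a matrix element are as in~\cite{cazalis}. Lemma~\ref{lem:agmon} is Agmon's argument~\cite{agmon}, which is also central to~\cite{hs}. Proposition~\ref{prop:lattice} is a one-sided variant of IMS localization~\cite[Section 3.1]{cfks}. The last step, in which we complete a square, is the variational counterpart of the Schur complement, in the spirit of the quadratic residual bounds of~\cite{kato,mathias,lntx}. Our contribution is to combine these tools so that the other steps become unnecessary.

\begin{rem}
The additional condition $\sqrt{1-\chi}\in C^1$ imposed in~\cite{cazalis} is not needed here. The decay rate in Assumption~\ref{hyp:ref} is not needed either: we only use that $V$ tends to $0$ at infinity.
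\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Strategy of proof}
For $\psi,\varphi\in H^1_\bk$ and $t\in\R$, let
\[
q_t(\psi,\varphi)\coloneqq\int_{\Gamma_L}\left(\nabla\overline{\psi}\cdot\nabla\varphi+(V_L+\mu_L-t)\overline{\psi}\varphi\right),\qquad q_t(\psi)\coloneqq q_t(\psi,\psi)\,.
\]
The min-max principle~\cite[Section XIII.1]{rs} states that
\begin{equation}\label{eq:minmax}
\begin{aligned}
\mu_{j,L}(\bk)+\mu_L&\leq t&&\text{if $q_t\leq0$ on a subspace of $H^1_\bk$ of dimension $j$,}\\
\mu_{j,L}(\bk)+\mu_L&\geq t&&\text{if $q_t\geq0$ on a subspace of $H^1_\bk$ of codimension at most $j-1$.}
\end{aligned}
\end{equation}
We will write $H^1_\bk$ as a direct sum of two subspaces. On the first one, $q_t$ is coercive (Proposition~\ref{prop:lattice}). The second one consists of sums of orbitals, and there $q_t$ is close to $M_L(\bk)-t$ (Proposition~\ref{prop:bloch}). The coupling between the two has a small size $\eta$, so it costs only $\eta^2$.

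\subsection{Notation}
We abbreviate $\chi_{L,\br}$, $V_{L,\br}$, $v_{L,\br}$ and $M_L(\bk)$ as $\chi_\br$, $V_\br$, $v_\br$ and $M$. All statements hold for $L$ large enough. This threshold, the constants $C$ and the terms $o(1)$ are independent of $\bk$, of the vertices and of the test functions, and the constants are independent of $L$. Unless otherwise indicated, integrals are over $\R^2$ and sums are over $\LR$. We normalize the Sobolev norm by
\[
\norm{f}_{H^1(\Omega)}^2\coloneqq\int_\Omega\left(\abs{\nabla f}^2+\mu\abs{f}^2\right),
\]
and we omit $\Omega$ when $\Omega=\R^2$. Finally, we set $\kappa\coloneqq(1-\epsilon/2)\sqrt{\mu}$ and
\[
\boxed{T\coloneqq e^{-\kappa L}\,,\qquad\eta\coloneqq T^{(1+\delta)d_0/2}\,,\qquad\mathcal E\coloneqq\eta^2+T^{d_1}\,.}
\]
Since $(1+\delta)(1-\epsilon/2)\geq1+\delta-\epsilon$, it suffices to prove the estimate of Theorem~\ref{thm:main} with right side $C\mathcal E$. Since $(1+\delta)/2<1$, we have
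\begin{equation}\label{eq:scales}
T^{d_0}+\mathcal E=o(\eta)\,.
\end{equation}

\subsection{Estimates for a single well}

\begin{lemma}\label{lem:well}
For every $\beta>0$ there is $K>0$ such that, for $L$ large enough and all $f\in H^1(\R^2)$,
\begin{equation}\label{eq:local}
\int\abs{V_\br}\abs{f}^2\leq\beta\norm{f}_{H^1}^2+K\int_{B(L\br,K)}\abs{f}^2\,.
\end{equation}
Moreover, there is $\gamma\in(0,1)$ such that, for $L$ large enough and all $f\in H^1(\R^2)$ orthogonal to $v(\cdot-L\br)$ in $L^2(\R^2)$,
\begin{equation}\label{eq:wellgap}
\int V_\br\abs{f}^2\geq-(1-\gamma)\norm{f}_{H^1}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:sobolev} and Assumption~\ref{hyp:conv}, replacing $V_\br$ by $V(\cdot-L\br)$ changes the left sides by $o(1)\norm{f}_{H^1}^2$. After a translation, it is thus enough to prove both inequalities for $V$, with $0$ in place of $L\br$.

The potential $V$ is locally in $L^p$ and tends to $0$ at infinity. Hence its truncation to $\{\abs{\bx}<K,\ \abs{V}\leq K\}$ converges to $V$ in $L^p+L^\infty$ as $K\to\infty$. Applying~\eqref{eq:sobolev} to the difference gives~\eqref{eq:local}.

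For $f\perp v$, the quantity $e(f)\coloneqq\norm{f}_{H^1}^2+\int V\abs{f}^2$, which is the form of $H+\mu$, is at least $g\norm{f}_{L^2}^2$. With $\beta=1/2$ in~\eqref{eq:local}, we obtain
\[
\tfrac12\norm{f}_{H^1}^2\leq e(f)+K\norm{f}_{L^2}^2\leq(1+K/g)\,e(f)\,,
\]
which gives~\eqref{eq:wellgap}.
\end{proof}

\begin{lemma}[Agmon estimate]\label{lem:agmon}
The functions $f_\br\coloneqq e^{\kappa\abs{\cdot-L\br}}v_\br$ satisfy $\norm{f_\br}_{H^1}\leq C$.
\end{lemma}

\begin{proof}
Let $F=\kappa\min(\abs{\cdot-L\br},n)$ and $f=e^Fv_\br\in H^1(\R^2)$. Testing~\eqref{eq:orbital} against $e^{2F}v_\br$ yields
\[
\int\left(\abs{\nabla f}^2+(\mu_L-\abs{\nabla F}^2)f^2\right)=-\int V_\br f^2\,.
\]
Put $\beta=(1-\kappa^2/\mu)/3$. By~\eqref{eq:muL} and $\abs{\nabla F}\leq\kappa$, the left side is at least $2\beta\norm{f}_{H^1}^2$ for large $L$. By~\eqref{eq:local}, the right side is at most $\beta\norm{f}_{H^1}^2+Ke^{2\kappa K}$. So $\norm{f}_{H^1}^2\leq Ke^{2\kappa K}/\beta$ for every $n$. Since $f=f_\br$ on $B(L\br,n)$, the lemma follows by letting $n\to\infty$.
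\end{proof}

\subsection{Energy estimates on the lattice}

\begin{prop}\label{prop:lattice}
Let either $\Omega=\R^2$ and $\psi\in H^1(\R^2)$, or $\Omega=\Gamma_L$ and $\psi\in H^1_\bk$. Then
\begin{equation}\label{eq:formbound}
\int_\Omega\abs{V_L}\abs{\psi}^2\leq C\norm{\psi}_{H^1(\Omega)}^2\,.
\end{equation}
Moreover, $H^1_\bk$ has a subspace $\mathcal W$ of codimension at most $N$ such that
\begin{equation}\label{eq:coercive}
\boxed{q_0(w)\geq\frac{\gamma}{2}\norm{w}_{H^1(\Gamma_L)}^2\quad\text{for all }w\in\mathcal W\,.}
\end{equation}
\end{prop}

\begin{proof}
Take $\zeta\in C_c^\infty(B(0,d_0/2),[0,1])$ equal to $1$ on $B(0,d_0/4)$, and set $\zeta_\br(\bx)=\zeta(\bx/L-\br)$. The balls $D_\br=B(L\br,d_0L/2)$ are disjoint, and $V_L=V_\br$ on $D_\br$. Let $I=\LR$ if $\Omega=\R^2$, and $I=\bR$ if $\Omega=\Gamma_L$. In the second case, $\abs{\psi}$ and $\abs{\nabla\psi}$ are periodic, so integrals over $\Gamma_L$ are integrals over the torus $\R^2/\lscr_L$, in which the $N$ balls $D_\br$, $\br\in\bR$, embed disjointly.

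Since $\abs{\nabla\zeta_\br}\leq C/L$, we have $\norm{\zeta_\br\psi}_{H^1}\leq(1+C/L)\norm{\psi}_{H^1(D_\br)}$, and therefore
\begin{equation}\label{eq:loc1}
\sum_{\br\in I}\norm{\zeta_\br\psi}_{H^1}^2\leq(1+o(1))\norm{\psi}_{H^1(\Omega)}^2\,.
\end{equation}
By Assumption~\ref{hyp:sing}, $(1-\sum_\br\zeta_\br^2)V_L$ tends to $0$ in $L^\infty(\R^2)$. Thus
\begin{equation}\label{eq:loc2}
\int_\Omega V_L\abs{\psi}^2=\sum_{\br\in I}\int V_\br\abs{\zeta_\br\psi}^2+o(1)\norm{\psi}_{L^2(\Omega)}^2\,,
\end{equation}
and likewise with $\abs{V_L}$ and $\abs{V_\br}$. The latter version, together with~\eqref{eq:local} and~\eqref{eq:loc1}, proves~\eqref{eq:formbound}.

Now define
\[
\mathcal W\coloneqq\left\{w\in H^1_\bk\;\middle|\;\zeta_\br w\perp v(\cdot-L\br)\ \text{ for all }\br\in\bR\right\}.
\]
For $w\in\mathcal W$, we insert~\eqref{eq:wellgap} in~\eqref{eq:loc2} and use~\eqref{eq:loc1}, which gives $\int_{\Gamma_L}V_L\abs{w}^2\geq-(1-\gamma+o(1))\norm{w}_{H^1(\Gamma_L)}^2$. By~\eqref{eq:muL}, the other terms of $q_0(w)$ add up to at least $(1-o(1))\norm{w}_{H^1(\Gamma_L)}^2$. This proves~\eqref{eq:coercive}.
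\end{proof}

\subsection{The overlap inequality}
For $d\geq0$, let $A_d(\br,\bs)\coloneqq\{\bx\mid\abs{\bx-L\br}+\abs{\bx-L\bs}\geq dL\}$. This set is the exterior of an ellipse if $\abs{\br-\bs}<d$, and the whole plane otherwise.

\begin{prop}\label{prop:overlap}
For all $d\geq0$ and all vertices $\br$, we have
\begin{equation}\label{eq:overlap}
\boxed{\sum_\bs\int_{A_d(\br,\bs)}(1+\abs{V_L})\,v_\br v_\bs\leq Ce^{\kappa d}\,T^d\,.}
\end{equation}
\end{prop}

\begin{proof}
On $A_d(\br,\bs)$, the sum $\abs{\bx-L\br}+\abs{\bx-L\bs}$ is at least $dL$ and at least $L\abs{\br-\bs}$. It is therefore at least their convex combination $(L-1)d+\abs{\br-\bs}$. So, on this set,
\[
v_\br v_\bs\leq e^{\kappa d}\,T^d\,e^{-\kappa\abs{\br-\bs}}f_\br f_\bs\,.
\]
The Cauchy-Schwarz inequality, \eqref{eq:formbound} and Lemma~\ref{lem:agmon} give $\int(1+\abs{V_L})f_\br f_\bs\leq C$. We conclude with $\sum_\bs e^{-\kappa\abs{\br-\bs}}\leq C$.
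\end{proof}

The choices $d=d_0$ and $d=d_1$ in~\eqref{eq:overlap} give
\begin{equation}\label{eq:far}
\sum_{\bs\,:\,\abs{\bs-\br}\geq d_i}\int(1+\abs{V_L})\,v_\br v_\bs\leq CT^{d_i}\,,\qquad i=0,1\,.
\end{equation}
Next, consider the \emph{tails} $\tau_\br\coloneqq(1-\chi_\br)v_\br$. They satisfy $0\leq\tau_\br\leq v_\br$ and vanish on $B(L\br,\frac{1+\delta}{2}d_0L)$. For $d=(1+\delta)d_0$, the product $\tau_\br\tau_\bs$ thus vanishes outside $A_d(\br,\bs)$, and $v_\br\tau_\br$ vanishes outside $A_d(\br,\br)$. Hence
\begin{equation}\label{eq:tails}
\int\abs{V_L}v_\br\tau_\br+\sum_\bs\int\abs{V_L}\tau_\br\tau_\bs\leq C\eta^2\,.
\end{equation}

\subsection{Sums of atomic orbitals}
We extend each vector $c\in\C^\bR$ to $\LR$ by $c_{\br+\bu}\coloneqq e^{iL\bk\cdot\bu}c_\br$, and we keep the notation $\abs{c}$ for its Euclidean norm in $\C^\bR$. Let
\[
\Phi_c\coloneqq\sum_\br c_\br v_\br\quad\text{and}\quad\Psi_c\coloneqq\sum_\br c_\br\tau_\br\,.
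\]
By Lemma~\ref{lem:agmon}, the $H^1$ norms of $v_\br$ and $\tau_\br$ on any bounded set decay exponentially in $\abs{\br}$. So both series converge in $H^1_{\mathrm{loc}}(\R^2)$, and their sums belong to $H^1_\bk$.

\begin{prop}\label{prop:bloch}
We have $\abs{\theta_{L,\ell}}\leq CT^{d_0}$, hence $\norm{M}\leq CT^{d_0}$. For all $c\in\C^\bR$ and $\psi\in H^1_\bk$,
\begin{align}
\bigl|\norm{\Phi_c}_{L^2(\Gamma_L)}^2-\abs{c}^2\bigr|&\leq CT^{d_0}\abs{c}^2\,,\label{eq:gram}\\
\abs{q_0(\psi,\Phi_c)}&\leq C\eta\abs{c}\norm{\psi}_{H^1(\Gamma_L)}\,,\label{eq:residual}\\
\abs{q_0(\Phi_c)-\langle c,Mc\rangle}&\leq C\mathcal E\abs{c}^2\,.\label{eq:matrix}
\end{align}
\end{prop}

\begin{proof}
The bound on $\theta_{L,\ell}$ follows from~\eqref{eq:theta} and~\eqref{eq:far}. The other estimates rest on two identities.

First, \eqref{eq:orbital} can be written $(-\Delta+V_L+\mu_L)v_\br=V_L\tau_\br$. Summing over $\br$, which is allowed by~\eqref{eq:formbound}, we get $(-\Delta+V_L+\mu_L)\Phi_c=V_L\Psi_c$ in $H^{-1}_{\mathrm{loc}}(\R^2)$. We test this equation against $\omega\overline{\psi}$, where $\omega\in C_c^\infty(\R^2)$ has $\lscr_L$-translates which add up to $1$. The result is
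\begin{equation}\label{eq:weak}
q_0(\psi,\Phi_c)=\int_{\Gamma_L}V_L\overline{\psi}\,\Psi_c\,.
\end{equation}

Second, let each of $(a_\br)$ and $(b_\br)$ be one of the families $(v_\br)$ and $(\tau_\br)$, and let $U\in\{1,V_L,\abs{V_L}\}$. Since the translates of $\Gamma_L$ tile the plane, we have
\begin{equation}\label{eq:unfold}
\int_{\Gamma_L}U\Bigl(\sum_\br\overline{c_\br}\,a_\br\Bigr)\Bigl(\sum_\bs c_\bs b_\bs\Bigr)=\sum_{\br\in\bR}\sum_\bs\overline{c_\br}\,c_\bs\int Ua_\br b_\bs\,.
\end{equation}
Absolute convergence is ensured by~\eqref{eq:overlap} with $d=0$.

Now~\eqref{eq:gram} follows from~\eqref{eq:unfold}, $\norm{v_\br}_{L^2}=1$ and~\eqref{eq:far}. By~\eqref{eq:unfold} and~\eqref{eq:tails}, we have $\int_{\Gamma_L}\abs{V_L}\abs{\Psi_c}^2\leq C\eta^2\abs{c}^2$. So~\eqref{eq:residual} follows from~\eqref{eq:weak}, the Cauchy-Schwarz inequality and~\eqref{eq:formbound}. Finally, the two identities give
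\[
q_0(\Phi_c)=\sum_{\br\in\bR}\sum_\bs\overline{c_\br}\,c_\bs\int V_Lv_\br\tau_\bs\,.
\]
The terms with $\bs=\br$ contribute $O(\eta^2)\abs{c}^2$ by~\eqref{eq:tails}, and those with $\abs{\bs-\br}\geq d_1$ contribute $O(T^{d_1})\abs{c}^2$ by~\eqref{eq:far}. In the remaining terms, $\{\br,\bs\}$ belongs to some $\mathcal O_\ell$. Writing $v_\br=\chi_\br v_\br+\tau_\br$, we find
\[
\int V_Lv_\br\tau_\bs=\theta_{L,\ell}+\int V_L\tau_\br\tau_\bs=\theta_{L,\ell}+O(\eta^2)\,,
\]
again by~\eqref{eq:tails}. By~\eqref{eq:M}, the terms $\overline{c_\br}\,c_\bs\theta_{L,\ell}$ add up to $\langle c,Mc\rangle$. This proves~\eqref{eq:matrix}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on $\theta_{L,\ell}$ is contained in Proposition~\ref{prop:bloch}. The bound on $\mu_{N+1,L}(\bk)$ follows from~\eqref{eq:coercive} and~\eqref{eq:minmax} with $t=\gamma\mu/2$. It remains to treat the first $N$ bands.

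\medskip\noindent\textbf{First step.}
Let $\abs{t}\leq\eta$, $c\in\C^\bR$ and $w\in\mathcal W$, and write $\norm{w}=\norm{w}_{H^1(\Gamma_L)}$. From Proposition~\ref{prop:bloch}, \eqref{eq:coercive} and $\abs{t}T^{d_0}\leq\eta^2$, we obtain
\[
\abs{q_t(\Phi_c)-\langle c,(M-t)c\rangle}\leq C\mathcal E\abs{c}^2\,,\qquad\abs{q_t(w,\Phi_c)}\leq C\eta\abs{c}\norm{w}\,,\qquad q_t(w)\geq\frac{\gamma}{4}\norm{w}^2\,.
\]
Completing the square gives
\[
q_t(\Phi_c+w)\geq q_t(\Phi_c)-2C\eta\abs{c}\norm{w}+\frac{\gamma}{4}\norm{w}^2\geq q_t(\Phi_c)-\frac{4C^2}{\gamma}\eta^2\abs{c}^2\,.
\]
Hence there is a constant $C_0$, independent of $t$, such that
\begin{equation}\label{eq:twosided}
\boxed{q_t(\Phi_c)\leq\langle c,(M-t+C_0\mathcal E)c\rangle\quad\text{and}\quad q_t(\Phi_c+w)\geq\langle c,(M-t-C_0\mathcal E)c\rangle\,.}
\end{equation}
By~\eqref{eq:scales}, we may assume that $\norm{M}+C_0\mathcal E<\eta$.

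\medskip\noindent\textbf{Second step.}
For $c\neq0$, \eqref{eq:twosided} gives $q_\eta(\Phi_c)<0$, whereas $q_\eta\geq0$ on $\mathcal W$. So $\Phi_c\notin\mathcal W$. The map $c\mapsto\Phi_c$ is therefore injective and, since $\mathcal W$ has codimension at most $N$,
\[
H^1_\bk=\{\Phi_c\mid c\in\C^\bR\}\oplus\mathcal W\,.
\]

\medskip\noindent\textbf{Third step.}
Let $e_1,\dots,e_N$ be orthonormal eigenvectors of $M$ for $\lambda_1(M),\dots,\lambda_N(M)$. Set $t_\pm=\lambda_j(M)\pm C_0\mathcal E$, so that $\abs{t_\pm}\leq\eta$. By~\eqref{eq:twosided},
\begin{align*}
q_{t_+}&\leq0\quad\text{on }\{\Phi_c\mid c\in\spn(e_1,\dots,e_j)\}\,,\\
q_{t_-}&\geq0\quad\text{on }\{\Phi_c\mid c\in\spn(e_j,\dots,e_N)\}\oplus\mathcal W\,.
\end{align*}
By the second step, the first subspace has dimension $j$ and the second has codimension $j-1$. Then~\eqref{eq:minmax} gives $t_-\leq\mu_{j,L}(\bk)+\mu_L\leq t_+$, that is,
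\[
\abs{\mu_{j,L}(\bk)+\mu_L-\lambda_j(M)}\leq C_0\mathcal E\,.\qedhere
\]
\end{proof}

\end{document}
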